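\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Coordinates That Cannot Be Completed:\\ Regular Mappings Between Dimensions Without a Supplement}
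\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(s,t)$-regular mappings of David and Semmes are the Lipschitz maps $f:\R^s\to\R^t$ whose preimages have the size one expects from a projection. On a large subset of every ball, such a map can be supplemented by $s-t$ further coordinates to form a bi-Lipschitz map. We show that the passage to a subset cannot be avoided. For all $s>t\geq1$ we construct an $(s,t)$-regular map $f$ such that on no ball is there a Lipschitz map $g$ making the pair $(f,g)$ regular. This allows $(f,g)$ to fold, and $g$ may take values in {\bf any metric space} of finite $(s-t)$-dimensional measure. The map $f$ is a submetry up to a factor $1+\ve$, and each of its fibers is a $(1+\ve)$-bi-Lipschitz copy of $\R^{s-t}$.

Along the way we obtain a Lipschitz function with gradient of almost unit length, all of whose level sets are bi-Lipschitz hyperplanes, which on no ball solves a uniformly elliptic equation in divergence form or is a coordinate of a quasiregular map.
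\end{abstract}

\tableofcontents

\section{Introduction}

We denote by $B(x,r)$ an open ball and by $\cH^m$ the $m$-dimensional Hausdorff measure. A map is $L$-bi-Lipschitz if it changes each distance by a factor between $1/L$ and $L$. A product $\R^t\times Y$ with a metric space $Y$ carries the maximum metric. Throughout, $t,m\geq 1$ are integers and $s=t+m$.

A Lipschitz map $h$ between metric spaces is \emph{regular} if there is a $C$ such that the preimage of any ball, of any radius $r$, can be covered by at most $C$ balls of radius $Cr$. Bi-Lipschitz maps are regular, and so is the map that folds the plane along a line.

Following \cite{DS00}, a Lipschitz map $f:\R^s\to\R^t$ is \emph{$(s,t)$-regular} if there is a $C$ such that, whenever $0<r\leq R$, every set of the form
\[B(q,R)\cap f^{-1}(B(y,r))\]
can be covered by at most $C(R/r)^{m}$ balls of radius $Cr$.

\begin{definition}
Let $U\subset\R^s$ be bounded and open, and let $f:U\to\R^t$ be Lipschitz. A \emph{supplement} of $f$ on $U$ is a Lipschitz map $g$ from $U$ to a metric space $Y$ with $\cH^m(Y)<\infty$ such that $(f,g):U\to\R^t\times Y$ is regular.
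\end{definition}

The main case is that of a map $g$ into $\R^m$, with $Y=g(U)$.

\subsection{Motivation}

The orthogonal projection of $\R^s$ onto $\R^t$ forgets $m$ coordinates, and putting them back gives an isometry. More generally, suppose that $(f,g):\R^s\to\R^t\times\R^m$ is regular. Then $f$ is $(s,t)$-regular, because $(f,g)$ maps $B(q,R)\cap f^{-1}(B(y,r))$ into the product of a ball of radius $r$ and a ball of radius comparable to $R$. The problem we consider is the converse.

\medskip
\noindent{\bf Supplement problem.} \emph{Does every $(s,t)$-regular map $f:\R^s\to\R^t$ have a supplement? In particular, is it a regular map of $\R^s$ followed by a projection?}
\medskip

The study of such supplements was begun by David and Semmes, who found one on a large subset.

\begin{theorem}[\cite{DS00}, Theorem 6.1]\label{t:DS}
If $f:\R^s\to\R^t$ is $(s,t)$-regular, then each ball $B$ contains a set $E$, of measure at least a fixed fraction of that of $B$, such that $(f,\lambda)$ is bi-Lipschitz on $E$ for some linear map $\lambda:\R^s\to\R^m$.
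\end{theorem}

In \cite[Section 10]{DS00} they also outline a construction on the whole domain, in which the added map is only ``weakly Lipschitz'' and the pair only ``weakly bi-Lipschitz''; see the account in \cite[Section 1.3]{DaS}. Azzam and Schul \cite{AS} treated Lipschitz maps into metric spaces, and straightened the fibers inside a large set $E$ by a bi-Lipschitz homeomorphism of all of $\R^s$. G.~C.~David and Schul \cite{DaS} showed that boundedly many such sets exhaust the domain, up to a remainder of small mapping content.

None of these results produces a supplement on an open set. When there are no coordinates to add, an open set is always available.

\begin{theorem}[\cite{DKK}, Theorem 2.10; see also \cite{BoK}, Theorem 3.4]\label{t:DKK}
Let $U\subset\R^s$ be open and let $h:\overline U\to\R^s$ be regular. Then there are open sets, with dense union in $\overline U$, on each of which $h$ is bi-Lipschitz.
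\end{theorem}

To our knowledge the supplement problem has been undecided even for $(s,t)=(2,1)$. We give a negative answer in all dimensions.

\subsection{Statements of main results}

\begin{thmI}[Regular Maps Without a Supplement]
Let $0<\ve\leq1$. There is a map $f:\R^s\to\R^t$ with the following properties.
\begin{enumerate}[(i)]
\item $f$ is $(1+\ve)$-Lipschitz, and for all $q\in\R^s$ and $y\in\R^t$,
\[\dist(q,f^{-1}(y))\leq(1+\ve)|f(q)-y|.\]
\item $f$ is $(s,t)$-regular, and every fiber $f^{-1}(y)$ is a $(1+\ve)$-bi-Lipschitz image of $\R^m$.
\item There is no ball on which $f$ has a supplement.
\end{enumerate}
\end{thmI}

By (i), $f$ is a Lipschitz quotient map in the sense of \cite{BJLPS}, with both constants close to $1$. By (ii), no single fiber is responsible for (iii). Part (iii) shows that the word ``weakly'' cannot be dropped from the global construction of David and Semmes, whatever Ahlfors $m$-regular space the added coordinates are allowed to lie in. It also shows that Theorem \ref{t:DKK} has no analogue between different dimensions.

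\begin{corollary}
Let $f$ be as in Theorem~I. If $E\subset\R^s$, $g:E\to\R^m$, and $(f,g)$ is bi-Lipschitz on $E$, then $E$ is nowhere dense.
\end{corollary}

Indeed, $(f,g)$ extends to a bi-Lipschitz map on $\overline E$, so $\overline E$ contains no ball. This applies to the sets of Theorem \ref{t:DS} and to the Hard Sard sets of \cite{AS}, as defined in \cite{DaS}.

The proof of Theorem~I rests on a linear obstruction, which involves only the first coordinate of $f$.

\begin{thmII}[No Flow Across the Level Sets]
Let $0<\ve\leq1$. There is a $(1+\ve)$-Lipschitz function $\phi:\R^2\to\R$, with $|\nabla\phi|\geq(1+\ve)^{-1}$ almost everywhere, whose level sets are $(1+\ve)$-bi-Lipschitz images of $\R$, and which has the following property. Let $s\geq2$, let $F(q)=\phi(q_1,q_2)$ for $q\in\R^s$, and let $B\subset\R^s$ be any ball.
\begin{enumerate}[(i)]
\item No vector field $V\in L^\infty(B;\R^s)$ with $\dv V\in L^\infty(B)$ satisfies $V\cdot\nabla F\geq1$ almost everywhere.
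\item $F$ is not a coordinate of any regular map $B\to\R^s$.
\end{enumerate}
\end{thmII}

Theorem~II is derived in turn from a statement about smooth functions. Let $D$ be the open unit disc in $\R^2$. A curve is \emph{$\Lambda$-chord-arc} if the length of each subarc is at most $\Lambda$ times the distance between its endpoints.

\begin{thmIII}
Let $0<\ve\leq 1$ and $L\geq1$. There is a diffeomorphism of $\R^2$, with compact support in $D$, whose second coordinate $\psi$ satisfies the following.
\begin{enumerate}[(i)]
\item $(1+\ve)^{-1}\leq|\nabla\psi|\leq1+\ve$, and all level curves of $\psi$ are $(1+\ve)$-chord-arc.
\item No $L$-Lipschitz function $g:D\to\R$ has $\det(\nabla g,\nabla\psi)\geq1$ almost everywhere.
\end{enumerate}
\end{thmIII}

\begin{remark}
The function $g$ in (ii) would have to increase at a definite rate along the level curves of $\psi$. It would then also increase along any curve that crosses them at a small enough angle. We bend such a curve at many scales until it is very long, and carry the level curves along with it. Each level curve crosses the bent curve only once and takes part in only a short stretch of the bending at each scale. The level curves therefore remain almost straight.
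\end{remark}

\begin{remark}
The examples in Theorems I and II are typical. They form a residual subset of a complete metric space of functions, defined in Section \ref{ss:classes}.
\end{remark}

\subsection{Other non-existence theorems}

Several known obstructions to bi-Lipschitz maps come from a small defect that is repeated at many scales. Burago and Kleiner \cite{BuK} and McMullen \cite{McM} used this idea to find densities that are not Jacobians. Laakso \cite{La} and Bishop \cite{Bi} used it to find weights that are not comparable to quasiconformal Jacobians. Our iteration follows the same principle. What is particular to it is that the defect is placed along a curve transverse to the fibers.

Two further ideas are borrowed. Dymond, Kalu\v{z}a and Kopeck\'a \cite{DKK} excluded regular maps, and not just bi-Lipschitz ones, by combining Theorem \ref{t:DKK} with a category argument, and we do the same. Testing a closed form that is positive on the leaves of a foliation against an almost tangent chain goes back to Sullivan \cite{Su}.

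\subsection{Another corollary: elliptic equations}

\begin{corollary}
Let $F$ be as in Theorem~II and let $B\subset\R^s$ be a ball. Then $F$ is not a weak solution in $B$ of any equation $\dv(A\nabla F)=0$ with $A$ bounded, measurable and uniformly elliptic. Nor is $F$ a coordinate of a quasiregular map $B\to\R^s$.
\end{corollary}

\begin{proof}
In the first case a multiple of $A\nabla F$ contradicts Theorem~II(i). For the second, suppose that $h\in W^{1,s}_{\rm loc}(B;\R^s)$ has $F$ as a coordinate and that $|Dh|^s\leq K\det Dh$ almost everywhere. Since $\det Dh\leq|\nabla F|\,|Dh|^{s-1}$, we get $|Dh|\leq K|\nabla F|$. So $h$ is Lipschitz, and $\det Dh\geq|\nabla F|^s/K$. The row $V$ of the cofactor matrix of $Dh$ that corresponds to $F$ is bounded and divergence free, and $V\cdot\nabla F=\det Dh$. A multiple of $V$ contradicts Theorem~II(i).
\end{proof}

\subsection{Organization of paper}

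Section \ref{s:non} explains why the obvious candidates do not prove Theorem~I. Section \ref{s:prelim} collects the quoted results and sets up the function spaces. Theorem~III is proved in Section \ref{s:III}. In Section \ref{s:II} a category argument turns it into Theorem~II. In Section \ref{s:I} a blow-up reduces metric targets to Euclidean ones, and a second category argument gives Theorem~I.

\section{Some non-examples}\label{s:non}

The three examples below are functions on the plane.

\subsection{Functions that increase in one direction}
If $f$ is Lipschitz and $\partial_2f\geq c>0$ almost everywhere, then $(f,x_1)$ is bi-Lipschitz. After a rotation, this applies locally to any $C^1$ function without critical points. The gradient of a counterexample must therefore turn through large angles inside every disc.

\subsection{Closed fibers}
The function $f(x)=|x|$ is $(2,1)$-regular. A circle does not embed in a line, so no continuous $g$ makes $(f,g)$ injective near the origin. Folding removes this obstruction. In polar coordinates with $\alpha\in(-\pi,\pi]$, the pair $(r,r|\alpha|)$ is bi-Lipschitz on each of two closed half-planes, and hence regular.

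\subsection{One long fiber}
Let $f$ be the distance to the von Koch curve. By \eqref{e:measure} below, a supplement would force the fibers to have finite length, so there is none on a disc centered on the curve. But the fibers of a $(2,1)$-regular function have locally finite length, so $f$ is not $(2,1)$-regular.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Basic notation}
We write points of $\R^s$ as
\[q=(x,z,w)\in\R^2\times\R^{t-1}\times\R^{m-1}.\]
To a function $\phi:\R^2\to\R$ we associate the map
\[f_\phi:\R^s\to\R^t,\qquad f_\phi(x,z,w)=(\phi(x),z).\]
If $B\subset\R^2$ is a disc, a \emph{conjugate} of $\phi$ on $B$ is a Lipschitz function $g:B\to\R$ such that
\[\det(\nabla g,\nabla\phi)=\partial_1g\,\partial_2\phi-\partial_2g\,\partial_1\phi\geq1\quad\text{almost everywhere in }B.\]
Diffeomorphisms are $C^\infty$, and $0<\ve\leq1$ throughout.

\subsection{Regular maps and metric spaces}
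Regularity is preserved by restriction and by composition with bi-Lipschitz maps. If $h$ is regular, then pulling back covers gives a constant $C$ such that
\begin{equation}\label{e:measure}
\cH^m(A)\leq C\,\cH^m(h(A))
\end{equation}
for all subsets $A$ of the domain \cite[Lemma 12.3]{DS97}. Besides Theorem \ref{t:DKK}, we use two results about metric spaces.

\begin{theorem}[\cite{Ki}; in quantitative form, \cite{Sc}]\label{t:piece}
Let $P\subset\R^m$ be a closed cube and let $g$ be a Lipschitz map from $P$ to a metric space, with $\cH^m(g(P))>0$. Then $g$ is bi-Lipschitz on a compact set $E\subset P$ with $\cH^m(g(E))>0$.
\end{theorem}

\begin{theorem}[\cite{Fe}, 2.10.19]\label{t:density}
Let $Y$ be a metric space with $\cH^m(Y)<\infty$ and let $K\subset Y$ be closed. For $\cH^m$-almost every $y\in K$,
\[\cH^m(B(y,r)\setminus K)=o(r^m)\quad\text{as }r\to0.\]
\end{theorem}

\subsection{The classes $\cS_\ve$ and $\cX_\ve$}\label{ss:classes}

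Let $\phi=\Phi_2$ be the second coordinate of a compactly supported diffeomorphism $\Phi$ of $\R^2$. The level sets of $\phi$ are the preimages under $\Phi$ of horizontal lines. Let $\Lambda(\phi)$ be the least $\Lambda\geq1$ such that $\Lambda^{-1}\leq|\nabla\phi|\leq\Lambda$ everywhere and all level curves of $\phi$ are $\Lambda$-chord-arc. If $\Psi$ is a compactly supported $K$-bi-Lipschitz diffeomorphism, then
\begin{equation}\label{e:compose}
\Lambda(\phi\circ\Psi)\leq K^2\Lambda(\phi).
\end{equation}

\begin{definition}
Let $\Omega$ be $D$ or $\R^2$. We denote by $\cS_\ve(\Omega)$ the set of functions $\phi=\Phi_2$ such that $\Phi$ has compact support in $\Omega$ and $\Lambda(\phi)<1+\ve$. We denote by $\cX_\ve(\Omega)$ its closure in $C(\R^2)$ under locally uniform convergence.
\end{definition}

The space $\cX_\ve(\Omega)$ is completely metrizable and contains the function $x_2$. Members of $\cX_\ve(D)$ equal $x_2$ outside $D$, so in that space convergence is uniform.

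\begin{lemma}\label{l:props}
Let $\phi\in\cX_\ve(\Omega)$. Then $f_\phi$ satisfies (i) and (ii) of Theorem~I, and $|\nabla\phi|\geq(1+\ve)^{-1}$ almost everywhere.
\end{lemma}

\begin{proof}
Take $\phi_j\in\cS_\ve(\Omega)$ converging to $\phi$. These functions are $(1+\ve)$-Lipschitz, hence so are $\phi$ and $f_\phi$. Following the flow of $\nabla\phi_j/|\nabla\phi_j|^2$ gives
\begin{equation}\label{e:colip}
\dist(x,\phi_j^{-1}(y))\leq(1+\ve)|\phi_j(x)-y|.
\end{equation}
By compactness the same inequality holds for $\phi$. This gives (i), as well as the lower bound on $|\nabla\phi|$ at points of differentiability.

Fix $y\in\R$. By \eqref{e:colip}, each point of $\phi^{-1}(y)$ is a limit of points of $\phi_j^{-1}(y)$. Parametrize $\phi_j^{-1}(y)$ by arclength by $\gamma_j:\R\to\R^2$, with $\gamma_j(0)$ convergent. The $\gamma_j$ are $(1+\ve)$-bi-Lipschitz. A subsequence therefore converges locally uniformly to a $(1+\ve)$-bi-Lipschitz map $\gamma$, and $\gamma(\R)\subset\phi^{-1}(y)$. Conversely, a point of $\phi^{-1}(y)$ is a limit of points $\gamma_j(u_j)$ with $u_j$ bounded, so it lies on $\gamma(\R)$. Thus the fiber of $f_\phi$ over $(y,z)$ is $\gamma(\R)\times\{z\}\times\R^{m-1}$.

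Finally, let $y\in\R^t$ and $r\leq R$. By (i), the set $B(q,R)\cap f_\phi^{-1}(B(y,r))$ lies within distance $2r$ of $B(q,3R)\cap f_\phi^{-1}(y)$. The latter set is covered by $C(R/r)^m$ balls of radius $r$, since the fiber is a bi-Lipschitz copy of $\R^m$. So $f_\phi$ is $(s,t)$-regular.
\end{proof}

\subsection{Inserting a small copy}

Both category arguments use the next lemma. Note that $\sigma$, $\mu$, $c$ and $h$ are chosen before $\psi$.

\begin{lemma}[Insertion Lemma]\label{l:insert}
Let $\phi\in\cS_\ve(\Omega)$, let $B\subset\Omega$ be a disc, and let $\eta>0$. There are $\sigma\in(0,1]$, $\mu>0$, $c\in\R$ and an orientation-preserving similarity $h$ with $h(\overline D)\subset B$ such that the following holds. For every $\psi\in\cX_\sigma(D)$ there is $\phi'\in\cX_\ve(\Omega)$ with
\[\sup|\phi'-\phi|<\eta\qquad\text{and}\qquad\phi'\circ h=c+\mu\psi\ \text{ on }D.\]
\end{lemma}

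\begin{proof}
{\bf Step 1: making $\phi$ affine on a small disc.} Let $x_0$ be the center of $B$ and let $A$ be the first-order Taylor polynomial of $\phi$ at $x_0$. Put
\[G(x)=x+(\phi(x)-A(x))\frac{\nabla\phi(x_0)}{|\nabla\phi(x_0)|^2}.\]
Then $A\circ G=\phi$, $G(x_0)=x_0$ and $DG(x_0)=I$. The local inverse $H$ of $G$ thus satisfies $\phi\circ H=A$ and $H(x)-x=O(|x-x_0|^2)$.

Fix a smooth cutoff $\zeta$ that equals $1$ on $D$ and has compact support in $B(0,2)$. For small $\rho$ set
\[\Psi(x)=x+\zeta\Big(\frac{x-x_0}{\rho}\Big)(H(x)-x).\]
Then $\Psi-\id=O(\rho^2)$ and $D\Psi-I=O(\rho)$, so $\Psi$ is a $(1+O(\rho))$-bi-Lipschitz diffeomorphism. By \eqref{e:compose} we may fix $\rho$ so that $B(x_0,3\rho)\subset B$, the function $\phi_1=\phi\circ\Psi$ lies in $\cS_\ve(\Omega)$, and $\sup|\phi_1-\phi|<\eta/2$. On $B(x_0,\rho)$ we have $\phi_1=A$.

\smallskip
{\bf Step 2: the insertion.} Let $\Lambda_1=\Lambda(\phi_1)$ and $a=|\nabla\phi(x_0)|$, so that $\Lambda_1^{-1}\leq a\leq\Lambda_1$. Choose $\sigma\in(0,1]$ with $(1+\sigma)\Lambda_1<1+\ve$. Choose $\tau>0$ so small that
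\begin{equation}\label{e:tau}
16\tau<\rho,\qquad 8\tau<\eta,\qquad\frac{\Lambda_1+16\tau/\rho}{1-16\tau/\rho}<1+\ve.
\end{equation}
Let $h(x)=x_0+\tau Ox$, where $O$ is the rotation taking $e_2$ to $\nabla\phi(x_0)/a$. Then $A\circ h=c+\mu x_2$, with $c=\phi(x_0)$ and $\mu=a\tau$.

Suppose first that $\psi=\Phi_2\in\cS_\sigma(D)$. Put $\Theta=h\circ\Phi\circ h^{-1}$ and $\phi'=\phi_1\circ\Theta$. Then $\phi'\circ h=c+\mu\psi$ on $D$, and $\phi'=\phi_1$ outside $h(D)$. The map $\Theta$ moves points by at most $2\tau$, so $\sup|\phi'-\phi_1|\leq4\tau$. On $h(D)$, the quantity $|\nabla\phi'|$ lies between $((1+\sigma)\Lambda_1)^{-1}$ and $(1+\sigma)\Lambda_1$.

A subarc of a level curve of $\phi'$ has the form $\gamma'=\Theta^{-1}(\gamma)$, where $\gamma$ is a subarc of a level curve of $\phi_1$. We bound the ratio of the length of $\gamma'$ to the distance between its endpoints.
\begin{itemize}
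\item If $\gamma$ misses $h(D)$, then $\gamma'=\gamma$ and the ratio is at most $\Lambda_1$.
\item If $\gamma\subset B(x_0,\rho)$, then $\gamma'$ is similar to a subarc of a level curve of $\psi$. The ratio is at most $1+\sigma$.
\item Otherwise $\gamma$ has length at least $\rho/2$, so its endpoints are at a distance $d\geq\rho/4$. A level curve of $\psi$ meets $D$ in an arc of length at most $2(1+\sigma)\leq4$. Hence $\gamma'$ has length at most $\Lambda_1d+4\tau$, and its endpoints are at distance at least $d-4\tau$. The ratio is at most the last quotient in \eqref{e:tau}.
\end{itemize}
Thus $\phi'\in\cS_\ve(\Omega)$. For a general $\psi\in\cX_\sigma(D)$, apply this to a sequence in $\cS_\sigma(D)$ that converges to $\psi$. The resulting functions converge uniformly to the required $\phi'$.
\end{proof}

\section{Long transverse curves -- Theorem III}\label{s:III}

\subsection{Slanted arcs}

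Fix $0<\theta\leq1/12$ so small that $K=1+12\theta$ satisfies $K^3<1+\ve$, and put $b=\sqrt{1-\theta^2}$. Along an oriented smooth arc, $T$ denotes the unit tangent and $N$ the unit normal for which $(T,N)$ is positively oriented.

\begin{definition}
Let $\psi\in\cS_\ve(D)$. A compact, embedded, oriented smooth arc $\Gamma\subset D$ is \emph{slanted} for $\psi$ if
\[0<\partial_T\psi<2\theta\qquad\text{and}\qquad\partial_N\psi=b\qquad\text{on }\Gamma.\]
\end{definition}

On a slanted arc we have $1-\theta^2\leq|\nabla\psi|^2\leq1+3\theta^2$, and therefore
\begin{equation}\label{e:grad}
(1+2\theta)^{-1}<|\nabla\psi|<1+2\theta.
\end{equation}
The point of the next lemma is that the normal derivative is preserved exactly. Hence \eqref{e:grad} does not deteriorate when the lemma is iterated.

\begin{lemma}\label{l:bend}
Let $\Gamma$ be a slanted arc of length $\ell$ for $\psi\in\cS_\ve(D)$. There is a diffeomorphism $\Psi$, with compact support in $D$ and fixing the endpoints of $\Gamma$, such that
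\begin{enumerate}[(a)]
\item $\tilde\Gamma=\Psi(\Gamma)$ has length at least $(1+\theta^2/20)\ell$;
\item $\tilde\psi=\psi\circ\Psi^{-1}$ belongs to $\cS_\ve(D)$;
\item $\tilde\Gamma$ is slanted for $\tilde\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma:[0,\ell]\to D$ parametrize $\Gamma$ by arclength and let $\kappa$ be its curvature, so that $\dot N=-\kappa T$. For small $\lambda>0$, the map
\[P(u,n)=\gamma(u)+nN(u)\]
embeds $[0,\ell]\times[-\lambda,\lambda]$ onto a tube $W_\lambda\subset D$. Its derivative is within $O(\lambda)$ of a rotation.

Fix a smooth function $\beta:[0,\ell]\to[0,1]$ that vanishes near the endpoints and equals $1$ on the middle half. Fix a smooth function $\chi:\R\to[0,1]$, with compact support in $(-1,1)$, that equals $1$ near $0$ and has $|\chi'|\leq2$. We shall take $\lambda$ small. Constants in $O(\cdot)$ may depend on $\psi$, $\Gamma$, $\beta$ and $\theta$.

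\smallskip
{\bf The new arc.} Put
\[p(u)=\theta\lambda\beta(u)\sin(u/\lambda),\qquad\tilde\gamma=\gamma+pN.\]
Then $|p|\leq\theta\lambda$, $\dot p=\theta\beta\cos(u/\lambda)+O(\lambda)$ and $|\ddot p|\leq\theta/\lambda+O(1)$. The velocity of $\tilde\gamma$ is $(1-\kappa p)T+\dot pN$, so its speed is
\begin{equation}\label{e:speed}
v=\sqrt{1+\theta^2\beta^2\cos^2(u/\lambda)}+O(\lambda)\geq1+\tfrac13\theta^2\beta^2\cos^2(u/\lambda)-O(\lambda).
\end{equation}
As $\lambda\to0$, the integral $\int\beta^2\cos^2(u/\lambda)\,du$ tends to $\frac12\int\beta^2\geq\ell/4$. Hence $\tilde\gamma$ has length at least $(1+\theta^2/20)\ell$ for small $\lambda$.

The frame $(\tilde T,\tilde N)$ of $\tilde\gamma$ is $(T,N)$ rotated by the angle $\alpha=\arctan(\dot p/(1-\kappa p))$. We have $|\alpha|\leq\theta+O(\lambda)$ and $|\dot\alpha|\leq\theta/\lambda+O(1)$. Therefore
\begin{equation}\label{e:normal}
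|\tilde N-N|\leq\theta+O(\lambda),\qquad\Big|\frac{d}{du}(\tilde N-N)\Big|\leq\frac\theta\lambda+O(1).
\end{equation}

\smallskip
{\bf The diffeomorphism.} Let $\Psi$ be the identity outside $W_\lambda$. On $W_\lambda$ let $\Psi\circ P=P+Z$, where
\[Z(u,n)=\chi(n/\lambda)\big[p(u)N(u)+n(\tilde N(u)-N(u))\big].\]
Since $Z$ vanishes near the boundary of the rectangle, $\Psi$ is smooth and fixes the endpoints of $\Gamma$. By \eqref{e:normal}, for $|n|\leq\lambda$,
\[|Z|\leq2\theta\lambda+O(\lambda^2),\qquad|\partial_uZ|\leq2\theta+O(\lambda),\qquad|\partial_nZ|\leq5\theta+O(\lambda).\]
So for small $\lambda$ we have $|\Psi-\id|\leq\lambda$ and $|D\Psi-I|\leq6\theta\leq\frac12$. It follows that $\Psi$ is a $K$-bi-Lipschitz diffeomorphism and that $\Psi(W_\lambda)=W_\lambda$. Also $\Psi\circ\gamma=\tilde\gamma$, which proves (a).

\smallskip
{\bf Proof of (c).} Along $\Gamma$ we have $D\Psi\,T=v\tilde T$ and $D\Psi\,N=\tilde N$. Hence, at corresponding points,
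\[\partial_{\tilde N}\tilde\psi=\partial_N\psi=b,\qquad\partial_{\tilde T}\tilde\psi=v^{-1}\partial_T\psi.\]
Since $\max_\Gamma\partial_T\psi<2\theta$ and $v\geq1-O(\lambda)$, the new arc is slanted when $\lambda$ is small.

\smallskip
{\bf Proof of (b).} For small $\lambda$, \eqref{e:grad} holds throughout $W_\lambda$. So $K^{-2}\leq|\nabla\tilde\psi|\leq K^2$ on $W_\lambda$. Elsewhere the gradient is unchanged.

Next we claim that
\begin{equation}\label{e:short}
\cH^1(\psi^{-1}(y)\cap W_\lambda)=O(\lambda)\quad\text{uniformly in }y.
\end{equation}
Indeed, there is $a_0>0$, independent of small $\lambda$, such that $\partial_u(\psi\circ P)\geq a_0$ on the rectangle. There we also have $|\partial_n(\psi\circ P)|\leq2$. Two points $P(u,n)$ and $P(u',n')$ on the same level thus satisfy $a_0|u-u'|\leq2|n-n'|$. So the set in \eqref{e:short} is the image of a subset of $[-\lambda,\lambda]$ under a map with bounded Lipschitz constant. This proves the claim.

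The level curves of $\psi$ have uniformly bounded curvature. Hence there is $\rho>0$, independent of $\lambda$, such that their subarcs of length at most $\rho$ are $(1+\theta)$-chord-arc. The image under $\Psi$ of such a subarc is $K^3$-chord-arc.

Now consider a subarc of length greater than $\rho$. Its endpoints are at a distance $d\geq\rho/2$. By \eqref{e:short}, its image has length at most $\Lambda(\psi)d+O(\lambda)$. The endpoints of the image are at distance at least $d-2\lambda$.

The level curves of $\tilde\psi$ are the images of those of $\psi$. Altogether,
\[\Lambda(\tilde\psi)\leq\max\{K^3,\ \Lambda(\psi)+O(\lambda)\},\]
which is less than $1+\ve$ for small $\lambda$.
\end{proof}

\subsection{Proof of Theorem III}

Start with $\psi_0=x_2$ and the unit segment $\Gamma_0$ centered at the origin with direction $T=(b,\theta)$. Here $\partial_T\psi_0=\theta$ and $\partial_N\psi_0=b$, so $\Gamma_0$ is slanted. Apply Lemma \ref{l:bend} repeatedly, until we obtain $\psi\in\cS_\ve(D)$ with a slanted arc $\Gamma$ of length $\ell>4L$. Part (i) of the theorem holds for this $\psi$.

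The endpoints $e_-,e_+$ of the arc have not moved, and the values of the function there have not changed. Thus
\[|e_+-e_-|=1,\qquad\int_\Gamma\partial_T\psi=\theta.\]

Suppose that $g$ is an $L$-Lipschitz conjugate of $\psi$ on $D$. Since $\nabla\psi$ is continuous, a fine enough mollification $g_1$ of $g$ satisfies $\det(\nabla g_1,\nabla\psi)\geq\frac12$ on $\Gamma$. It is smooth and $L$-Lipschitz on a disc containing $\Gamma$. Computing the determinant in the frame $(T,N)$, we get
\[b\,\partial_Tg_1\geq\tfrac12+\partial_Ng_1\,\partial_T\psi\geq\tfrac12-L\,\partial_T\psi.\]
Integration along $\Gamma$ gives
\[L\geq b\,(g_1(e_+)-g_1(e_-))\geq\frac\ell2-L\theta.\]
So $\ell\leq4L$, a contradiction. This proves (ii). \qed

\section{Proof of Theorem II}\label{s:II}

\subsection{The typical function has no conjugate}

Let $\cN_\ve(\Omega)$ be the set of $\phi\in\cX_\ve(\Omega)$ that have no conjugate on any disc contained in $\Omega$.

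\begin{proposition}\label{p:N}
For $\Omega=D$ and for $\Omega=\R^2$, the set $\cN_\ve(\Omega)$ is residual in $\cX_\ve(\Omega)$. In particular it is not empty.
\end{proposition}

\begin{proof}
For a disc $B\subset\Omega$ and an integer $L\geq1$, let $\cA(B,L)$ be the set of $\phi\in\cX_\ve(\Omega)$ that have an $L$-Lipschitz conjugate on $B$. The complement of $\cN_\ve(\Omega)$ is the union of these sets over all $L$ and all discs with rational center and radius. By Baire's theorem it is enough to show that each $\cA(B,L)$ is closed and has empty interior.

Let $\phi_j\to\phi$, and let $g_j$ be an $L$-Lipschitz conjugate of $\phi_j$ on $B$. After subtracting constants and passing to a subsequence, $g_j\to g$ uniformly. Jacobians of uniformly Lipschitz, uniformly convergent maps converge in the sense of distributions. So $g$ is an $L$-Lipschitz conjugate of $\phi$, and $\cA(B,L)$ is closed.

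Now let $\phi\in\cS_\ve(\Omega)$ and $\eta>0$. Take $\sigma,\mu,c,h$ from Lemma \ref{l:insert}, and let $\tau$ be the similarity ratio of $h$. By Theorem~III, applied with $\sigma/2$ in place of $\ve$, there is $\psi\in\cS_\sigma(D)$ with no $(\mu L/\tau)$-Lipschitz conjugate on $D$. Let $\phi'$ be the function that Lemma \ref{l:insert} provides for this $\psi$.

If $g$ were an $L$-Lipschitz conjugate of $\phi'$ on $B$, then $\mu\tau^{-2}g\circ h$ would be a $(\mu L/\tau)$-Lipschitz conjugate of $\psi$ on $D$. Hence $\phi'\notin\cA(B,L)$. As $\cS_\ve(\Omega)$ is dense and $\eta$ is arbitrary, $\cA(B,L)$ has empty interior.
\end{proof}

\subsection{From conjugates to vector fields and regular maps}

\begin{lemma}\label{l:coordinate}
Let $\phi\in\cN_\ve(\Omega)$, $s\geq2$ and $F(q)=\phi(q_1,q_2)$. Then (i) and (ii) of Theorem~II hold for every ball $B\subset\Omega\times\R^{s-2}$.
\end{lemma}

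\begin{proof}
(i) Suppose that $V$ exists. Restrict it to a product $B'\times Q\subset B$ of a disc and an open cube, and write $V=(V',V'')\in\R^2\times\R^{s-2}$. Take a smooth probability density $\zeta$ with compact support in $Q$, and put
\[\overline V(x)=\int V'(x,u)\zeta(u)\,du.\]
(If $s=2$, put $\overline V=V$.) Then $\overline V$ is bounded, and $\overline V\cdot\nabla\phi\geq1$ almost everywhere in $B'$. In the sense of distributions,
\[\dv\overline V=\int(\zeta\dv V+V''\cdot\nabla\zeta)\,du,\]
which is a bounded function.

Choose a disc $B''\subset B'$ of radius $\rho$ with $\rho\|\dv\overline V\|_\infty\leq\frac14$, and set
\[W(x)=\frac1{2\pi}\int_{B''}\frac{x-y}{|x-y|^2}\dv\overline V(y)\,dy.\]
Then $|W|\leq\frac14$, and $\overline V-W$ is bounded and divergence free on $B''$. Hence $\overline V-W=(-\partial_2g,\partial_1g)$ for a Lipschitz function $g$ on $B''$. Since $|\nabla\phi|\leq2$,
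\[\det(\nabla g,\nabla\phi)=(\overline V-W)\cdot\nabla\phi\geq\tfrac12.\]
So $2g$ is a conjugate of $\phi$ on $B''$, a contradiction.

(ii) Suppose that $F$ is a coordinate of a regular map $h:B\to\R^s$. By Theorem \ref{t:DKK}, $h$ is bi-Lipschitz on a smaller ball. On that ball $|\det Dh|$ is bounded below almost everywhere. The sign of $\det Dh$ is almost everywhere the same, because it equals the local degree of $h$, which is constant.

Let $V$ be the row of the cofactor matrix of $Dh$ that corresponds to $F$. It is bounded, it is divergence free by the Piola identity, and $V\cdot\nabla F=\det Dh$. A constant multiple of $V$ contradicts (i).
\end{proof}

Theorem~II now follows by taking any $\phi\in\cN_\ve(\R^2)$ and using Lemma \ref{l:props} with $t=m=1$. \qed

\section{Proof of Theorem I}\label{s:I}

Theorem~II(ii) already excludes supplements with values in $\R^m$. A general target $Y$ may branch on a dense set, so Theorem \ref{t:DKK} is not available for it. However, $Y$ is infinitesimally Euclidean at suitable points in the image of any given fiber. We therefore place copies of a function from $\cN_\sigma(D)$ alongside one fiber, at every location and scale, and blow up.

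\subsection{Technical lemmas}

\begin{lemma}\label{l:lower}
Let $\phi\in\cX_\ve(\Omega)$, let $g:U\to Y$ be a supplement of $f_\phi$, and let $S\subset U$ be compact. There are $c,r_0>0$ such that
\[\cH^m(B(g(q),r))\geq cr^m\qquad\text{for all }q\in S,\ 0<r\leq r_0.\]
\end{lemma}

\begin{proof}
Let $g$ be $L$-Lipschitz, with $L\geq1$, and let $r_0=\dist(S,\R^s\setminus U)$. Let $A$ be the intersection of $B(q,r/L)$ with the fiber of $f_\phi$ through $q$. By Lemma \ref{l:props}, $\cH^m(A)$ is at least a constant times $r^m$. Moreover
\[(f_\phi,g)(A)=\{f_\phi(q)\}\times g(A),\qquad g(A)\subset B(g(q),r).\]
The lemma follows from \eqref{e:measure}.
\end{proof}

Fix $\sigma\in(0,1]$ and, using Proposition \ref{p:N}, a function $\psi\in\cN_\sigma(D)$. Choose $0<\delta<1/10$ with $(1+20\delta)/(1-8\delta)<1+\sigma$. For integers $k\geq1$ and $i$ set
\[r_k=4^{-k},\qquad p_{k,i}=(ir_k,r_k),\qquad D_{k,i}=B(p_{k,i},\delta r_k),\qquad\text{where }|i|r_k\leq\tfrac12.\]
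These discs are disjoint, and they lie in the upper half of $B(0,\frac34)$. A horizontal line meets discs of at most one generation $k$. Define $\psi^\sharp=x_2$ outside the discs, and
\begin{equation}\label{e:sharp}
\psi^\sharp(p_{k,i}+\delta r_kx)=r_k+\delta r_k\psi(x),\qquad x\in D.
\end{equation}

\begin{lemma}\label{l:sharp}
The function $\psi^\sharp$ belongs to $\cX_\sigma(D)$.
\end{lemma}

\begin{proof}
Take $\psi_j\in\cS_\sigma(D)$ converging to $\psi$. Define $\psi_j^\sharp$ by \eqref{e:sharp}, with $\psi_j$ in place of $\psi$, on the discs with $k\leq j$, and let it equal $x_2$ elsewhere. Then $\psi_j^\sharp\to\psi^\sharp$ uniformly. Each $\psi_j^\sharp$ is the second coordinate of a diffeomorphism $\Theta$ supported in finitely many of the discs. Its gradient obeys the same bounds as that of $\psi_j$.

A subarc of a level curve of $\psi_j^\sharp$ has the form $\Theta^{-1}(I)$, for a horizontal segment $I$ of some length $\ell$. If $I$ meets at most one disc, this arc is a segment or is similar to a subarc of a level curve of $\psi_j$.

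Otherwise $I$ meets several discs, all of one generation $k$. Then $\ell\geq r_k/2$, and the number of discs met is at most $\ell/r_k+2\leq5\ell/r_k$. Each contributes at most $4\delta r_k$ to the length of the arc. So the arc has length at most $(1+20\delta)\ell$, while its endpoints are at distance at least $\ell-4\delta r_k\geq(1-8\delta)\ell$. By the choice of $\delta$, it follows that $\psi_j^\sharp\in\cS_\sigma(D)$.
\end{proof}

\begin{lemma}\label{l:blowup}
For every $a>0$, the map $f=f_{\psi^\sharp}$ has no supplement on $U=D\times(-a,a)^{s-2}$.
\end{lemma}

\begin{proof}
Suppose that $g:U\to Y$ is a supplement. Let it be $L$-Lipschitz, with $L\geq1$, and write $d$ for the metric of $Y$. We may assume that $Y=g(U)$.

\smallskip
{\bf Step 1: a chart for $Y$.} The map $f$ vanishes on the $m$-plane $\{x_2=0,\ z=0\}$, which we identify with $\R^m$. Let $P\subset U$ be a closed cube in this plane on which $|x_1|\leq\frac14$. By \eqref{e:measure}, $\cH^m(g(P))>0$. Theorem \ref{t:piece} gives a compact set $E\subset P$ on which $g$ is bi-Lipschitz and such that $K=g(E)$ has positive measure.

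Extend $(g|_E)^{-1}$, one coordinate at a time, to a Lipschitz map $\pi:Y\to\R^m$. For $y,y'\in K$ we have $d(y,y')\leq L|\pi(y)-\pi(y')|$. Hence for all $y,y'\in Y$,
\begin{equation}\label{e:chart}
d(y,y')\leq L|\pi(y)-\pi(y')|+C\big(\dist(y,K)+\dist(y',K)\big).
\end{equation}

By Theorem \ref{t:density} there is $q_0\in E$ with $\cH^m(B(g(q_0),r)\setminus K)=o(r^m)$. We claim that
\begin{equation}\label{e:near}
\dist(g(q),K)=o(|q-q_0|)\quad\text{as }q\to q_0.
\end{equation}
Indeed, let $\rho=\dist(g(q),K)$, so that $\rho\leq L|q-q_0|$. The ball $B(g(q),\rho)$ lies in $B(g(q_0),2L|q-q_0|)\setminus K$. For $q$ near $q_0$, Lemma \ref{l:lower} shows that its measure is at least $c\rho^m$. This gives \eqref{e:near}.

\smallskip
{\bf Step 2: the blow-up.} Write $q_0=((\xi,0),0,w_0)$. For each $k$ choose $i$ with $|ir_k-\xi|\leq r_k$. Then $|i|r_k\leq\frac12$. Put
\[\rho_k=\delta r_k,\qquad q_k=(p_{k,i},0,w_0).\]
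Let $B_1$ be the unit ball of $\R^s$. For large $k$, the ball $q_k+\rho_kB_1$ lies in $B(q_0,3r_k)\subset U$. By \eqref{e:sharp},
\begin{equation}\label{e:copy}
f(q_k+\rho_kq)=(r_k,0)+\rho_kf_\psi(q),\qquad q\in B_1.
\end{equation}
The maps
\[u_k(q)=\rho_k^{-1}\big(\pi(g(q_k+\rho_kq))-\pi(g(q_k))\big),\qquad q\in B_1,\]
are uniformly Lipschitz and vanish at $0$. Along a subsequence they converge uniformly to a Lipschitz map $u:B_1\to\R^m$.

We show that $h=(f_\psi,u):B_1\to\R^s$ is regular. Let $A$ be the preimage under $h$ of a ball of radius $r$, and put $A_k=q_k+\rho_kA$. By \eqref{e:copy}, $f(A_k)$ has diameter at most $2r\rho_k$. For large $k$ in the subsequence, $\pi(g(A_k))$ has diameter at most $3r\rho_k$. By \eqref{e:chart} and \eqref{e:near}, $g(A_k)$ then has diameter at most $3Lr\rho_k+o(\rho_k)$.

So for some $k$ the set $(f,g)(A_k)$ lies in a ball of radius $4Lr\rho_k$. If $C_0$ is the regularity constant of $(f,g)$, then $A_k$ is covered by $C_0$ balls of radius $4C_0Lr\rho_k$. Rescaling, $A$ is covered by $C_0$ balls of radius $4C_0Lr$. Thus $h$ is regular.

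The first coordinate of $h$ is $\psi(q_1,q_2)$, and $\psi\in\cN_\sigma(D)$. This contradicts Lemma \ref{l:coordinate}.
\end{proof}

\subsection{Back to the proof of Theorem I}

By Lemma \ref{l:props}, it is enough to show that for a residual set of $\phi\in\cX_\ve(\R^2)$, the map $f_\phi$ has no supplement on any ball. We first describe supplements in a way that passes to limits.

Let $R=\overline B\times[-a,a]^{s-2}$, where $B$ is a disc with rational center and radius and $a>0$ is rational. Let $L\geq1$ be an integer. We denote by $\cB(R,L)$ the set of $\phi\in\cX_\ve(\R^2)$ for which there is a pseudometric $d$ on $R$ with the following properties.
\begin{enumerate}[(a)]
\item $d(q,q')\leq L|q-q'|$ for all $q,q'\in R$.
\item If $0<r\leq1$ and distinct points $q,q'$ of a finite set $A\subset R$ always satisfy $d(q,q')>r$, then $\#A\leq Lr^{-m}$.
\item If $r>0$ and distinct points $q,q'$ of a finite set $A\subset R$ always satisfy
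\[|f_\phi(q)-f_\phi(q')|<r,\qquad d(q,q')<r,\qquad|q-q'|>Lr,\]
then $\#A\leq L$.
\end{enumerate}

\noindent{\bf Claim 1.} \emph{If $f_\phi$ has a supplement on some ball, then $\phi$ belongs to some $\cB(R,L)$.}

A translation in the variables $(z,w)$ changes $f_\phi$ only by a constant. So we may assume that the ball contains one of the sets $R$. Let $g$ be the supplement and let $d(q,q')$ be the distance between $g(q)$ and $g(q')$. For large $L$, (a) holds because $g$ is Lipschitz, and (c) holds because $(f_\phi,g)$ is regular.

In (b), the balls $B(g(q),r/2)$, $q\in A$, are disjoint. By Lemma \ref{l:lower}, each has measure at least a constant times $r^m$. As the target has finite measure, (b) also holds for large $L$.

\medskip
\noindent{\bf Claim 2.} \emph{If $\phi\in\cB(R,L)$, then $f_\phi$ has a supplement on the interior of $R$.}

Let $Y$ be the metric space obtained from $(R,d)$ by identifying points at distance zero, and let $g:R\to Y$ be the quotient map. By (a), $g$ is Lipschitz. By (b), for each $r\leq1$ the space $Y$ is covered by at most $Lr^{-m}$ closed balls of radius $r$. Hence $\cH^m(Y)<\infty$.

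Apply (c), with $2r$ in place of $r$, to a maximal separated subset of the preimage under $(f_\phi,g)$ of a ball of radius $r$. It shows that this preimage is covered by $L$ closed balls of radius $2Lr$. So $(f_\phi,g)$ is regular.

\medskip
\noindent{\bf Claim 3.} \emph{Each $\cB(R,L)$ is closed and has empty interior.}

Let $\phi_j\in\cB(R,L)$ converge to $\phi$, with pseudometrics $d_j$. By (a) and the Arzel\`a--Ascoli theorem, a subsequence of the $d_j$ converges uniformly to a pseudometric $d$ that satisfies (a). The hypotheses on $A$ in (b) and (c) consist of finitely many strict inequalities. If they hold for $(\phi,d)$, then they hold for $(\phi_j,d_j)$ with some $j$. So $d$ satisfies (b) and (c), and $\cB(R,L)$ is closed.

Now let $\phi\in\cS_\ve(\R^2)$ and $\eta>0$. Take $\sigma,\mu,c,h$ from Lemma \ref{l:insert} for the disc $B$, and construct $\psi^\sharp$ for this $\sigma$. By Lemmas \ref{l:sharp} and \ref{l:insert}, there is $\phi'\in\cX_\ve(\R^2)$ with $\sup|\phi'-\phi|<\eta$ and $\phi'\circ h=c+\mu\psi^\sharp$ on $D$.

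The map $H(x,z,w)=(h(x),z,w)$ is a bi-Lipschitz embedding of $D\times(-a,a)^{s-2}$ into the interior of $R$. On this domain, $f_{\phi'}\circ H$ is $f_{\psi^\sharp}$ followed by an invertible affine map of $\R^t$. So if $g$ were a supplement of $f_{\phi'}$ on the interior of $R$, then $g\circ H$ would be a supplement of $f_{\psi^\sharp}$. Lemma \ref{l:blowup} excludes this. By Claim 2, $\phi'\notin\cB(R,L)$. As $\cS_\ve(\R^2)$ is dense, $\cB(R,L)$ has empty interior.

\medskip
There are countably many sets $\cB(R,L)$. By Claim 3 and Baire's theorem, the complement of their union is residual and not empty. For any $\phi$ in this complement, Claim 1 shows that $f=f_\phi$ satisfies (iii). This finishes the proof of Theorem~I. \qed

\begin{remark}
A countable intersection of residual sets is residual. Hence, for each $\ve$, a single function $\phi$ gives Theorem~II, and Theorem~I for all $t$ and $m$ at once.
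\end{remark}

\end{document}
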